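# The radiative tail of fifth-order KdV solitary waves to all orders, and its first non-perturbative correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric solitary waves of the fifth-order Korteweg-de Vries equation carry an exponentially small oscillatory tail. Its minimal amplitude has so far been computed to finitely many orders by formal matching. We prove the expansion to all orders, with a remainder bound uniform in the order, so that optimal truncation has an exponentially small relative error. We show that the series is Borel summable. The true amplitude differs from the Borel sum by a term cubic in the tail amplitude, whose leading behaviour we find in closed form. For the solution that decays on one side, we prove a corresponding expansion of the third derivative at the maximum, show that it diverges, and determine the exact growth of its coefficients.

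## 1 Introduction

A Korteweg-de Vries (KdV) soliton can be localized because no linear wave travels at its speed. Fifth-order dispersion, which matters for capillary-gravity waves with Bond number just below $1/3$, supplies such a wave. The soliton then acquires an oscillatory tail, smaller than every power of the perturbation parameter.

### 1.1 The fifth-order KdV equation

Stationary waves satisfy

$$\epsilon^2u_{xxxx}+u_{xx}+3u^2-cu=0,\qquad c=4\gamma^2k^2,\qquad k=\sqrt{1+4\gamma^2\epsilon^2}. \tag{1.1}$$

Up to scaling, the problem depends only on $\delta=\gamma\epsilon$. For $\epsilon=0$ it has the soliton $u_0=2\gamma^2\operatorname{sech}^2\gamma x$. For small $\epsilon>0$ the soliton does not persist [1], and two kinds of solution take its place.

- A *weakly localized solution* is a real even solution with $\sup|u-u_0|\le\gamma^2/2$ which, as $x\to\infty$, approaches one of the small periodic orbits bifurcating from $u=0$. Its tail amplitude $\alpha$ is the amplitude of the first harmonic of that orbit. The least possible value is denoted by $\alpha_m$.
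- The *asymmetric solution* $u_-$ has a maximum at $x=0$ and decreases to zero for $x>0$. Its asymmetry is measured by $\partial_x^3u_-(0)$.

### 1.2 Tail amplitude and asymmetry

Pomeau, Ramani and Grammaticos [19] obtained the leading order of $\alpha_m$ from the inner equation $v''''+v''+3v^2=0$. Its formal solution $-2q^{-2}+30q^{-4}-\cdots$ has two Borel sums, $v_0^L$ and $v_0^R$. They have this expansion in sectors of opening greater than $\pi$ around the negative and positive real axes, respectively, and

$$v_0^L-v_0^R=i\pi Ke^{iq}(1+o(1))\quad(q\to i\infty),\qquad K=-19.9689\ldots \tag{1.2}$$

We take this known connection formula [12, 19] as the definition of $K$.

Grimshaw and Joshi [12] found the first correction, and Sun [21] studied the dependence on the tail phase. Mushtaq [18], and Fodor, Forgács and Mushtaq [7], resolved a conflict with Boyd's computations [4] by deriving

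$$\alpha_m=-\frac{\pi K}{\epsilon^2}e^{-\pi k/2\delta}\left[1-5\delta^2-6.544\ldots\,\delta^4+O(\delta^6)\right]. \tag{1.3}$$

The thesis [18] gives $\partial_x^3u_-(0)$ to the same order, and [8] extends the calculation to order $\epsilon^{12}$. These derivations are formal.

On the rigorous side, existence and bounds for the tail are due to Amick and Toland [2], Lombardi [16] and, most recently, Faver [6], who also surveys the literature. Hammersley and Mazzarino [13] expressed the asymmetry as the limit of a recursive sequence and bounded it from below. Gelfreich and Lerman [10] derived an asymptotic expression for the separatrix splitting at a general bifurcation of this type. For area-preserving maps, complete splitting expansions are known [9], and their factorial growth has been observed numerically [11].

Our result is the following.

**Theorem.** *There are real sequences $A_n,B_n$, with $A_0=B_0=1$, and a constant $C$, such that the following hold for all sufficiently small $\delta>0$ and all $N\ge0$.*

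*(a) The minimum $\alpha_m$ is attained, and*

$$\alpha_m=-\frac{\pi K}{\epsilon^2}e^{-\pi k/2\delta}\Big[\sum_{n<N}A_n\delta^{2n}+R_N\Big],\qquad |R_N|\le C\,(2N+8)!\Big(\frac{\delta}{\pi}\Big)^{2N}. \tag{1.4}$$

*The $A_n$ are the coefficients given by matched asymptotics. In particular, $A_1=-5$.*

*(b) The series $\sum A_n\delta^{2n}$ is Borel summable in the direction $\arg\delta=-\pi/2$. Its sum $\mathcal A$ continues analytically to $\delta>0$, and there*

$$\alpha_m=-\frac{\pi K}{\epsilon^2}e^{-\pi k/2\delta}\,\mathcal A(\delta)\left[1-\frac{15\pi^3K^2}{256\,\delta^7}\,e^{-\pi/\delta}\,(1+o(1))\right]. \tag{1.5}$$

*(c) The asymmetry satisfies*

$$\partial_x^3u_-(0)=-\frac{\pi K}{\epsilon^5}e^{-\pi k/2\delta}\Big[\sum_{n<N}B_n\delta^{2n}+\tilde R_N\Big],\qquad |\tilde R_N|\le C\,(2N+5)!\Big(\frac{2\delta}{\pi}\Big)^{2N}. \tag{1.6}$$

*This series is Borel summable in the same direction. It diverges, with*

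$$B_n\sim\frac K2\,(2n+3)!\,\Big(\frac2\pi\Big)^{2n+4}\qquad(n\to\infty). \tag{1.7}$$

To our knowledge, the uniform remainder bounds and the summability are new, and (1.5) and (1.7) have not been derived before even formally.

The paper is organized as follows. Section 2 reduces (1.1) to a driven oscillator and constructs an even solution for complex $\epsilon$. Section 3 labels solutions by their far-field amplitudes and computes how reflection acts on these labels. Section 4 proves (a) and (b), Section 5 proves (c), and Section 6 concludes.

## 2 Exponential asymptotics

### 2.1 The reduced equation

Put

$$\lambda=\frac{2\delta}{k},\qquad t=\frac{kx}{\epsilon},\qquad u=\frac{k^4(1+\lambda^2)}{\epsilon^2}\,v,$$

so that $k^2=1/(1-\lambda^2)$. With primes denoting $d/dt$, equation (1.1) becomes

$$v''''+(1-\lambda^2)v''-\lambda^2v+3(1+\lambda^2)v^2=0. \tag{2.1}$$

Split $v=s+w$, where $s=(v''+v)/(1+\lambda^2)$. Then

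$$s''=\lambda^2s-3v^2,\qquad w''=-w+3v^2 .$$

In terms of $z=(z_1,z_2)=(w-iw',\,w+iw')$, the conserved energy is

$$H=\tfrac12(s'^2-\lambda^2s^2)-\tfrac12z_1z_2+v^3 .$$

As in [13], we use $H$ to lower the order, but with a different independent variable $\tau$. Define

$$-\frac{s'}{s}=\lambda\tanh\frac{\lambda\tau}2,\qquad \sigma(\tau)=\lambda^2\operatorname{sech}^2\frac{\lambda\tau}{2}.$$

With $s=\sigma S/2$, the energy relation reads

$$(S+\omega)^3-S^2=\kappa,\qquad \omega=\frac{z_1+z_2}{\sigma},\qquad \kappa=\frac{4z_1z_2+8H}{\sigma^3}.$$

For small $\omega,\kappa$ it has the holomorphic solution $S=1-3\omega+\kappa+\cdots$. Differentiating the definition of $\tau$ gives

$$\frac{dt}{d\tau}=\mathcal N=\frac{S}{3(S+\omega)^2-2S}=1+3\omega-3\kappa+O(|\omega|^2+|\kappa|^2). \tag{2.2}$$

On each energy level the equation is therefore equivalent to

$$\frac{dz}{d\tau}=\mathcal N J\Big(z-\tfrac34\sigma^2(S+\omega)^2\,\mathbf 1\Big),\qquad J=\operatorname{diag}(i,-i),\quad \mathbf 1=(1,1). \tag{2.3}$$

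This is an oscillator driven by the KdV soliton. The parameter $\lambda$ enters only through $\sigma$.

Let $P$ exchange the two components, and let $e_1,e_2$ be the standard basis. If $z(\tau)$ is a solution, so is $Pz(-\tau)$. On a section $\tau=\text{const}$, the symplectic form $ds\wedge ds'-dw\wedge dw'$ is a constant multiple of $dz_1\wedge dz_2$. Hence (2.3) preserves area.

For the rest of this section $H=0$. We call the set $\max|z_j|\le4|\sigma|^2$ the *tube*. For small $\sigma$, equation (2.3) has in the tube the form $dz/d\tau=Jz+F$, where

$$F=-\tfrac34\sigma^2J\mathbf 1+O(\sigma^3),\qquad \partial_zF=O(\sigma),\qquad \partial_z^2F=O(1/\sigma). \tag{2.4}$$

### 2.2 Outer problem

Let $\lambda$ be small and lie in the sector

$$\Sigma:\quad -\tfrac{13\pi}{12}<\arg\lambda<\tfrac{\pi}{12}.$$

The poles of $\sigma$ are the odd multiples of $\pi i/\lambda$. Call a direction $\zeta$ *admissible* if $\pi/6<\arg\zeta<5\pi/6$ and $|\arg\lambda\zeta|<\pi/3$. The choice $\arg\zeta=\pi/4-\frac12\arg\lambda$ is admissible with a uniform margin.

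At distance at least $d$ from the poles,

$$|\sigma|\le \frac{C}{d^2},\qquad \Big|\frac{\sigma_\tau}{\sigma}\Big|\le C\Big(|\lambda|+\frac1d\Big),\qquad \int|\sigma|\,|d\tau|\le C\Big(|\lambda|+\frac1d\Big). \tag{2.5}$$

The integral may be taken along any ray with $|\arg\lambda\zeta|<\pi/3$ that keeps this distance. Fix a large radius $R$.

**The even solution.** Take a line $\tau_0+\mathbb R\zeta$ of admissible direction that passes between $\pm\pi i/\lambda$, at distance greater than $R$ from both. Such slanted lines were used by Klimeš [15] for unfolded saddle-nodes. On this line, solutions in the tube are exactly the solutions of

$$z_1(\tau)=\int_{-\infty\zeta}^{\tau}e^{i(\tau-\tilde\tau)}F_1\,d\tilde\tau,\qquad z_2(\tau)=-\int_\tau^{\infty\zeta}e^{-i(\tau-\tilde\tau)}F_2\,d\tilde\tau . \tag{2.6}$$

Both kernels are at most $e^{-|\tau-\tilde\tau|/2}$. By (2.4) and (2.5), we have $|F|\le|\sigma|^2$ and $|\sigma(\tilde\tau)/\sigma(\tau)|^2\le e^{|\tau-\tilde\tau|/6}$. The right side of (2.6) thus maps the tube into itself. It is a contraction because $\partial_zF=O(R^{-2})$.

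The value of the fixed point at $\tau_0$ is holomorphic in $(\tau_0,\zeta,\lambda)$. It does not change when $\zeta$ is multiplied by a positive number, so it is independent of $\zeta$. We obtain a single solution $z^+(\tau;\lambda)$ on the union of these lines. By uniqueness,

$$z^+(-\tau)=Pz^+(\tau),\qquad z^+(-\bar\tau;-\bar\lambda)=\overline{z^+(\tau;\lambda)}. \tag{2.7}$$

**The decaying solution.** Let $\lambda>0$. Consider those $\tau$ for which the sector $\tau+\{|\arg|\le\pi/4\}$ stays farther than $R$ from the poles. In (2.6), take the infinite endpoints to be $\infty e^{-i\pi/4}$ for $z_1$ and $\infty e^{i\pi/4}$ for $z_2$.

The same contraction gives a holomorphic solution $z^s$ in the tube. By uniqueness it has period $2\pi i/\lambda$, and for real $\tau$ it describes a real solution. This solution is positive and decays as $\tau\to+\infty$.

Since $\sigma$ varies slowly, (2.6) also shows that $z^+$ and $z^s$ both equal $\frac34\sigma^2\big(\mathbf 1+O(|\lambda|+1/d)\big)$.

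**Differences of solutions.** Let $z,\tilde z$ be two solutions in the tube along a ray of admissible direction that stays farther than $R$ from the poles. Put $I(\tau)=\int_\tau^{\infty\zeta}|\sigma||d\tau|$. We claim that there is a constant $Q$ such that

$$z-\tilde z=Qe^{i\tau}\big(e_1+O(I)\big),\qquad z-\tilde z=Q\varphi+O\big(|Qe^{i\tau}|^2/|\sigma|\big). \tag{2.8}$$

Here $\varphi=e^{i\tau}(e_1+O(I))$ solves the equation linearized about either of the two solutions.

Indeed, $z-\tilde z$ solves a linear equation with matrix $J+L$, where $L=O(\sigma)$. The integral equation

$$f(\tau)=e_1-\int_\tau^{\infty\zeta}\operatorname{diag}\big(1,e^{2i(\tilde\tau-\tau)}\big)\,Lf\,d\tilde\tau$$

is a contraction and yields a solution $e^{i\tau}f$. Its Wronskian with any bounded solution tends to zero. Since $\operatorname{tr}L$ is integrable, that Wronskian vanishes identically, which proves the first formula.

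The same construction gives $\varphi$. The function $z-\tilde z-Q\varphi$ is $o(e^{i\tau})$ and solves the linearized equation with a source $O(|Qe^{i\tau}|^2/|\sigma|)$. The integral equation, with this source in place of $e_1$, gives the second formula.

Finally, $Q$ and $\varphi$ depend holomorphically on the base point and direction of the ray. They are unchanged by sliding or rescaling the ray, so they do not change when it is moved.

We write $\psi=(\psi_1,\psi_2)$ for the value at $\tau=0$ of the solution $\varphi$ belonging to $z^+$, and set

$$W=\det(\psi,P\psi)=\psi_1^2-\psi_2^2=1+O(\lambda).$$

### 2.3 Inner problem

Put $z^{L}(q)=z^+(q-\pi i/\lambda)$ and $z^{R}(q)=z^+(q+\pi i/\lambda)$. Both solve (2.3) with $\sigma=-\lambda^2/\sinh^2(\lambda q/2)$. They are defined on lines passing to the left and to the right of $q=0$, respectively.

By tilting these lines slightly, we see that both are defined on the ray $q=\rho\zeta$, $\rho\ge R_1$, with $R_1$ independent of $\lambda$. By (2.8),

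$$z^L-z^R=iM(\lambda)\,e^{iq}\big(e_1+O(|\lambda|+1/\rho)\big). \tag{2.9}$$

The function $M$ is holomorphic in $\Sigma$. Taking $\rho=R_1$ shows that it is bounded. By (2.7), each of $M$, $\psi$ and $z^+(0)$ has the symmetry

$$f(-\bar\lambda)=\overline{f(\lambda)}. \tag{2.10}$$

As $\lambda\to0$ we have $\sigma\to-4/q^2$. Dominated convergence in (2.6), together with the uniform error in (2.9), gives $M(\lambda)\to M(0)$.

At $\lambda=0$, the Borel sums in (1.2) have zero energy and lie in the tube far from the origin, with $q=-2s/s'=t+O(1/t)$. By uniqueness they are $z^L$ and $z^R$. They reach a given $q$ at times differing by $O(q^2e^{iq})$, which affects $z$ only by $O(q^{-2}e^{iq})$. Since $w=-v''$ at $\lambda=0$, comparison of (1.2) and (2.9) gives

$$M(0)=2\pi K .$$

Now let $\lambda>0$, and let $Q_+$ be the constant in (2.8) for the pair $z^+,z^s$. Because $z^s$ is periodic, the differences $z^L-z^s$ and $z^R-z^s$ behave as $Q_+e^{\pi/\lambda}e^{iq}e_1$ and $Q_+e^{-\pi/\lambda}e^{iq}e_1$. Subtracting gives the exact relation

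$$Q_+=\frac{iM(\lambda)}{2\sinh(\pi/\lambda)} . \tag{2.11}$$

## 3 Far-field solution

In this section $\lambda>0$. The solution $z^+$ has a complex tail and zero energy. To reach the real tails we need the neighbouring solutions as well.

### 3.1 Amplitude and phase

Use the variables

$$y=\Big(\frac{z_1}{\lambda^3},\ \frac{z_2}{\lambda^3},\ \frac{s-s'/\lambda}{\lambda^2},\ \frac{s+s'/\lambda}{\lambda^2}\Big),\qquad V=\frac v{\lambda^2}=\frac{y_3+y_4+\lambda(y_1+y_2)}2 .$$

With a dot for $d/d(\lambda t)$, they satisfy $\dot y_1=iy_1/\lambda-3iV^2$ and $\dot y_3=-y_3+3V^2$. The other two equations follow by time reversal, which exchanges $y_1\leftrightarrow y_2$ and $y_3\leftrightarrow y_4$.

We need Moser's normal form [17] uniformly in $\lambda$; compare [14]. We claim that on a polydisc independent of $\lambda$ there is a holomorphic change of variables $y=\Psi(\xi)=\xi+O(|\xi|^2)$ in which

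$$\xi_{1,2}\propto e^{\pm i\Omega t},\qquad \xi_{3,4}\propto e^{\mp\lambda\Lambda t}.$$

Here $(\Omega-1)/\lambda$ and $\Lambda-1$ are uniformly bounded holomorphic functions of $\xi_1\xi_2$ and $\xi_3\xi_4$, vanishing at the origin.

To prove this, treat the two products as parameters of modulus less than $r^2$. Write any power series as $\sum_{m,n\in\mathbb Z}f_{mn}\xi^{(m,n)}$. The monomial $\xi^{(m,n)}$ is $\xi_1^m$ or $\xi_2^{-m}$, times $\xi_3^n$ or $\xi_4^{-n}$, according to the signs of $m$ and $n$. The norm $\sum|f_{mn}|r^{|m|+|n|}$ is submultiplicative.

Normalize $(\Psi_1)_{10}=(\Psi_3)_{01}=1$, and obtain $\Psi_2,\Psi_4$ from $\Psi_1,\Psi_3$ by $(m,n)\to(-m,-n)$. The equations become

$$\Big(i\frac{m\Omega-1}{\lambda}-n\Lambda\Big)(\Psi_1)_{mn}=-3i(V^2)_{mn},\qquad \Big(i\frac{m\Omega}{\lambda}-n\Lambda+1\Big)(\Psi_3)_{mn}=3(V^2)_{mn}.$$

The two normalized entries give $\Omega=1-3\lambda(V^2)_{10}$ and $\Lambda=1-3(V^2)_{01}$.

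Suppose that $|\Omega-1|/\lambda$ and $|\Lambda-1|$ are at most $1/10$, and that the remaining parts of $\Psi_1,\Psi_3$ have norm at most $r$. The remaining divisors then have modulus at least $0.7\max(|m-1|/\lambda,|n|)$ and $0.7\max(|m|/\lambda,|n-1|)$, respectively. The equations therefore define a holomorphic map of this ball into one smaller by a factor $O(r)$. For small $r$ it is a contraction on the ball of half the size. Its iterates do not depend on $r$, so the bounds also hold for every smaller $r$. This proves the claim.

Let $\|\cdot\|'$ denote the norm of the part with $m\ne0$. Then

$$\|\Psi_3\|'\le C\|V^2\|'\le Cr\big(\|\Psi_3\|'+\lambda\big),$$

so both norms are $O(\lambda)$. The divisors for $\Psi_1$ with $m=0$ are at least $0.7/\lambda$. Consequently

$$\Psi_{1,2}=\xi_{1,2}+O(\lambda),\qquad (\Psi_{3,4})_{m\neq0}=O\big(\lambda(|\xi_1|+|\xi_2|)\big). \tag{3.1}$$

Being conserved, $H$ depends only on the two products: $H=-\frac12\lambda^6(\xi_1\xi_2+\xi_3\xi_4+\cdots)$. We label orbits by complex numbers $(a,b,E)$, setting $H=\lambda^7E$ and

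$$\xi=\Big(\lambda^{1/2}a\,e^{i(\Omega t+\chi)},\ \lambda^{1/2}b\,e^{-i(\Omega t+\chi)},\ 4e^{-\lambda\Lambda t},\ \tfrac14\ell\,e^{\lambda\Lambda t}\Big). \tag{3.2}$$

The energy fixes $\ell=-\lambda(ab+2E)+\cdots$. The phase $\chi(ab,E)$ is chosen below. It is real for real arguments, and $\chi(0,0)=0$. Complex conjugation sends $(a,b,E)$ to $(\bar b,\bar a,\bar E)$.

The small periodic orbits are given by $\xi_3=\xi_4=0$, $\xi_2=\bar\xi_1$. A real orbit (3.2) approaches one of them exactly when $\ell=0$. In that case, by (3.1),

$$2E=-|a|^2\big(1+O(\lambda|a|^2)\big),\qquad \alpha=\frac{k^4(1+\lambda^2)}{\epsilon^2}\,\lambda^{7/2}|a|\big(1+O(\lambda|a|^2)\big). \tag{3.3}$$

### 3.2 Complex extension

Introduce

$$\eta=e^{-T}=\lambda^{-7/2}e^{-\pi/\lambda},\qquad G(x)=\int_0^x\cosh^6\frac{\tilde x}{2}\,d\tilde x,\qquad \theta=\tau-12(ab+2E)\,G(\lambda\tau).$$

Write the orbit (3.2) as $z=z^s+\lambda^{7/2}Z(\tau;a,b,E)$, and fix a large $x_0$. We claim that, as $\lambda\to0$,

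$$Z=\big(ae^{i\theta},\,be^{-i\theta}\big)+o(1). \tag{3.4}$$

The estimate is uniform when $ae^{i\tau}$, $be^{-i\tau}$ and $E$ are bounded and $\tau$ lies in either of the sets

$$\{0\le\operatorname{Re}\tau\le x_0/\lambda,\ |\operatorname{Im}\tau|\le T\},\qquad \{0\le\operatorname{Im}\tau\le\operatorname{Re}\tau\le x_0/\lambda\}.$$

*Step 1: the region of the normal form.* Consider the rectangle $|\operatorname{Re}\lambda\tau-x_0|<1$, $|\operatorname{Im}\lambda\tau|<x_0+1$. By definition, $\tau=\lambda^{-1}\log(y_3/y_4)$.

The orbit $(0,0,0)$ is $z^s$. On it, the factor $4$ in (3.2) makes $t-\tau\to0$ at $+\infty$, so $t=\tau+O(\lambda)$ by (2.2).

Nonzero labels change the parts of $y_3,y_4$ with $m=0$ by $O(\lambda)$. By (3.1), the other parts are $O(\lambda^{3/2})$ while $t-\tau$ is bounded. Rouché's theorem shows that the orbit reaches a given $\tau$ at time $t=t_*+O(\lambda^{1/2})$, where $t_*=\tau+O(1)$ depends only on $\tau$, $ab$ and $E$. Then (3.1) and Cauchy's estimate give

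$$Z=\big(ae^{i(\Omega t_*+\chi)},\,be^{-i(\Omega t_*+\chi)}\big)+O(\lambda^{1/2}).$$

Choose $\chi$ so that $\Omega t_*+\chi-\theta$ is independent of the labels at $\tau=x_0/\lambda$. Then $\chi=O(1)$, the function $Z$ is bounded on the rectangle, and (3.4) holds at its centre.

*Step 2: horizontal segments.* In the regions considered, $\sigma=o(1)$ and $|\sigma|\ge\lambda^2/C$. Suppose $Z$ is bounded. Compared with its value on $z^s$, the quantity $\omega$ changes by $O(\lambda^{7/2}/\sigma)$, and $\kappa$ changes by

$$4\lambda^7\sigma^{-3}(Z_1Z_2+2E)+O(\lambda^{7/2}/\sigma).$$

On $z^s$ itself, $\omega,\kappa=O(\sigma)$ and $z^s=O(\sigma^2)$. Subtracting the equations (2.3) for $z$ and $z^s$, and using (2.2), we find

$$\frac{dZ}{d\tau}=\Big[1-12\lambda\cosh^6\frac{\lambda\tau}{2}\,(Z_1Z_2+2E)\Big]JZ+O\big(|\sigma|+\lambda^{3/2}\big).$$

Without the error term, $(ae^{i\theta},be^{-i\theta})$ is an exact solution. The segments have length $O(1/\lambda)$ and stay at least $\frac72\log(1/\lambda)$ from the poles. By (2.5), the error term integrates to $o(1)$.

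After the rotation $e^{J\operatorname{Re}\tau}$ is removed, the main term has Lipschitz constant $O(\lambda)$. Gronwall's inequality therefore carries (3.4) along any horizontal segment.

*Step 3: leaving the real axis.* Steps 1 and 2 prove (3.4) for real $\tau$. Hold $ae^{i\tau}$, $be^{-i\tau}$ and $E$ fixed. Then $Z$ is a bounded family of holomorphic functions of $\lambda\tau$ in the rectangle, and it converges on the real axis. By Vitali's theorem it converges locally uniformly in the rectangle, jointly with these parameters. Step 2, started from $\operatorname{Re}\lambda\tau=x_0$, completes the proof of (3.4).

We also need the normalization at infinity, for fixed $\lambda$. On the decaying orbit, $y_3$ is of order $\xi_3$, while $y_1,y_2,y_4$ are of order $\xi_3^2$. A perturbation $\xi_1$ with $|\xi_1|\ll|\xi_3|^2$ changes $y_1$ by $\xi_1(1+o(1))$ and the other components by $O(\xi_1\xi_3)$. It shifts the time at which a given $\tau$ is reached by $O(\xi_1/\xi_3)$, and this shift affects $z$ only by $O(\xi_1\xi_3)$. The same holds for $\xi_2$. There are two consequences.

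First, $Z(\tau;a,0,0)\sim ae^{i\tau}e_1$ as $\tau\to\infty e^{i\pi/4}$. By (2.8) and (2.11), $z^+$ is therefore the orbit $(a_+,0,0)$, where

$$a_+=\lambda^{-7/2}Q_+=\eta\,(\nu+o(1)),\qquad \nu=2\pi iK, \tag{3.5}$$

and $\psi=\partial_aZ(0;a_+,0,0)$.

Second, the Jacobian $D(a)=\det(\partial_aZ,\partial_bZ)|_{b=E=0}$, which is independent of $\tau$, satisfies $D(0)=1$. The map in (3.4) has Jacobian one, so taking $\tau=iT$ gives $D=1+o(1)$ for $|a|\le1/\eta$. By Schwarz's lemma,

$$D(a_+)=1+o(\eta^2). \tag{3.6}$$

### 3.3 Reflection

Let $(a^*,b^*,E)$ label the mirror image of the orbit $(a,b,E)$:

$$z(-\tau;a^*,b^*,E)=Pz(\tau;a,b,E),\qquad \tau\in[-iT,iT].$$

On this segment, (2.8) gives $z^s=z^+-\lambda^{7/2}a_+e^{i\tau}(e_1+o(1))$, and $a_+e^{\pm i\tau}$ is bounded. Let $\theta^*$ denote $\theta$ with $a^*b^*$ in place of $ab$. By (2.7) and (3.4), the condition above becomes

$$a^*e^{-i\theta^*}=be^{-i\theta}+a_+e^{-i\tau}+o(1),\qquad b^*e^{i\theta^*}=ae^{i\theta}-a_+e^{i\tau}+o(1). \tag{3.7}$$

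The map in (3.4) preserves the product of its two components, so it is globally invertible. Take $\tau=ih$ with $|h|\le T$. Then (3.7) determines $b^*$ as a holomorphic function on the polydisc

$$|a|\le e^h,\qquad |b|\le e^{-h},\qquad |E|\le1,$$

and $|b^*|\le Ce^h$ there. Different values of $h$ give the same function, because both sides of the defining identity solve the same differential equation.

Write $b^*=\sum\beta_{mnl}\,a^mb^nE^l$. Cauchy's estimate at $h=\pm T$ gives

$$|\beta_{mnl}|\le C\eta^{|m-n-1|}. \tag{3.8}$$

We can also find the leading behaviour of these coefficients. Since $G(i\pi)=5\pi i/16$, at $\tau=\pm iT$ we have

$$e^{i\theta}=\eta^{\pm1}e^{\pm gj}(1+o(1)),\qquad g=\frac{15\pi}4,\qquad j=ab+2E .$$

Multiplying the two equations (3.7) determines $a^*b^*$, and then $b^*$. With $j=XY+2E$, the results at $\tau=-iT$ and $\tau=iT$ are, respectively,

$$\eta^{-1}b^*(\eta X,\,Y/\eta,\,E)\to(X-\nu e^{gj})\exp\big(-g\nu Ye^{gj}\big),$$

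$$\eta\,b^*(X/\eta,\,\eta Y,\,E)\to X\exp\big(-g\nu Xe^{gj}\big).$$

The convergence is locally uniform, so the Taylor coefficients converge as well. This gives

$$\beta_{010}\sim g\nu^2\eta^2,\qquad \beta_{110}\sim\beta_{001}\sim-2g\nu\eta,\qquad \beta_{200}\sim-g\nu\eta,\qquad \beta_{210},\,\beta_{101}\to0 .$$

Now let $a,b=O(\eta)$ and $E=O(\eta^2)$. By (3.8), all terms other than these six, $\beta_{000}$ and $\beta_{100}a$ add up to $O(\eta^5)$. Hence

$$b^*=\beta_{000}+\beta_{100}\,a+ga_+\big(a_+b-a^2-2ab-2E\big)+o(\eta^3). \tag{3.9}$$

This formula may be differentiated with respect to $a$, with error $o(\eta^2)$.

## 4 Higher orders

### 4.1 The next exponential order

The orbit $(a_+,0,0)$ is even, and so is its conjugate $(0,\bar a_+,0)$. Both therefore satisfy $b^*=b$. Insert them in (3.9), and use $\bar a_+=-a_+(1+o(1))$ in the cubic terms:

$$\beta_{000}=\bar a_++ga_+^3+o(\eta^3),\qquad \beta_{100}\,a_+=-\bar a_++o(\eta^3). \tag{4.1}$$

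Differentiating the definition of $(a^*,b^*)$ at $\tau=0$ gives $W=D(a_+)\,\partial_ab^*(a_+,0,0)$. By (3.6), (3.9) and (4.1),

$$-a_+^2W=|a_+|^2\big(1+2g|a_+|^2+o(\eta^2)\big).$$

Since $K<0$, taking the square root yields

$$a_B:=\tfrac i2\,a_+W^{1/2}=\tfrac12|a_+|\big(1+g|a_+|^2+o(\eta^2)\big). \tag{4.2}$$

Next we identify the weakly localized solutions whose tails satisfy $|a|\le|a_+|$. The others have larger $\alpha$ and play no role in the minimum.

For large $t$ such a solution has $\xi_4=0$. After a translation, $\xi_3$ is $0$ or $\pm4e^{-\lambda\Lambda t}$. As $\lambda\to0$, the pair $(y_3,y_4)$ follows a decaying solution of the KdV equation on bounded intervals of $\lambda t$. For $\xi_3=0$ this solution is zero, and for $\xi_3<0$ it is negative and unbounded. Both cases violate $|u-u_0|\le\gamma^2/2$.

The solution is thus an orbit (3.2) with $b=\bar a$ and $\ell=0$, and its hump lies at a bounded value of $\gamma x$. There $s'$ vanishes only at $\tau=0$, which must be the centre of symmetry. Conversely, such an orbit is weakly localized if $w'=0$ at $\tau=0$.

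Write $a=a_+U$. By (2.8), and by (3.4) with Cauchy's estimate,

$$w'|_{\tau=0}=\lambda^{7/2}\big(\tfrac12\operatorname{Im}a_+-\operatorname{Im}a+o(\eta)\big).$$

This changes sign as $U$ runs through $[0,1]$, so there is a weakly localized solution with real $U$. The solutions with $|U|\le1$ form a compact set, and hence $\alpha_m$ is attained.

Each of these solutions satisfies $b^*=\bar a$. Insert (3.3) and (4.1) in (3.9), and divide by $\bar a_+$:

$$U+\bar U=1+g|a_+|^2\big(1-\bar U-U^2+|U|^2\big)+o(\eta^2).$$

In particular $U+\bar U=1+o(1)$, so the bracket equals $2|U|^2+o(1)$. Thus

$$2\operatorname{Re}U=1+2g|a_+|^2|U|^2+o(\eta^2).$$

Now $|U|\ge\operatorname{Re}U$, with equality for the solution with real $U$. Together with (4.2), this gives

$$\min|a|=\tfrac12|a_+|\big(1+\tfrac g2|a_+|^2+o(\eta^2)\big)=a_B\big(1-\tfrac g2|a_+|^2+o(\eta^2)\big). \tag{4.3}$$

For $\lambda\in\Sigma$ define

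$$\mathcal A=k^4(1+\lambda^2)\,\frac{M\,W^{1/2}}{2\pi K}. \tag{4.4}$$

Combining (2.11), (3.3), (3.5) and (4.3), we obtain

$$\alpha_m=-\frac{\pi K}{\epsilon^2}e^{-\pi/\lambda}\,\mathcal A\,\Big[1-\frac{15\pi^3K^2}{2}\,\eta^2+o(\eta^2)\Big]. \tag{4.5}$$

Since $\eta^2\sim(2\delta)^{-7}e^{-\pi/\delta}$, this is (1.5), once $\mathcal A$ is identified as a Borel sum.

### 4.2 Oscillatory tail amplitude to all orders

Regard $\mathcal A$ as a function of $\delta=\lambda/(2\sqrt{1-\lambda^2})$. It is bounded and holomorphic in a small sector containing the closed lower half-plane directions. It tends to $1$ and has the symmetry (2.10). Because $\alpha_m$ is real, (4.5) also gives

$$\operatorname{Im}\mathcal A=o\big(\delta^{-7}e^{-\pi/\delta}\big)\qquad(\delta>0).$$

These properties imply the whole expansion. The argument is a dispersion relation of Bender–Wu type [3]. An exponentially small jump is used in a similar way in [5] to prove summability of Stokes data.

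Let $f$ be bounded and holomorphic in such a sector, with the symmetry (2.10). Suppose $|\operatorname{Im}f(\rho)|\le C\rho^{-p}e^{-h/\rho}$ for $\rho>0$, where $p$ is a positive integer. Apply Cauchy's formula in the variable $\delta^2$, on a disc cut along the positive axis:

$$f(\delta)=f_{\rm reg}(\delta^2)-\frac2\pi\int_0^{\delta_0}\frac{\rho\operatorname{Im}f(\rho)}{\rho^2-\delta^2}\,d\rho .$$

Here $f_{\rm reg}$ is the contribution of the circle $|\delta|=\delta_0$. Expansion in powers of $\delta^2$ gives real coefficients

$$f_n=-\frac2\pi\int_0^{\delta_0}\rho^{-2n-1}\operatorname{Im}f(\rho)\,d\rho+O(\delta_0^{-2n}). \tag{4.6}$$

After $N$ terms, the remainder of the integral has the additional factor $(\delta/\rho)^{2N}$ in its integrand. Let $\operatorname{Im}\delta\le0$ and $|\delta|\le\delta_0/2$, and split the range into three parts.

1. Where $|\rho-|\delta||\ge|\delta|/2$, the kernel $\rho/(\rho^2-\delta^2)$ is $O(1/\rho)$. This part is at most $C\,\Gamma(2N+p)(|\delta|/h)^{2N}$.
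2. Where $|\delta|e^{-h/|\delta|}\le|\rho-|\delta||\le|\delta|/2$, the modulus of the kernel has integral $O(1/|\delta|)$. This part is at most $C|\delta|^{2N}\sup_\rho\rho^{-2N-p-1}e^{-h/\rho}$.
3. Replace the remaining interval by the semicircle above it. There $\operatorname{Im}f$ continues as $(f(\rho)-f(-\rho))/2i$, which obeys the same bound because $f'=O(1/|\delta|)$. The estimate in 2 therefore holds for this part too.

Since $\sup_\rho\rho^{-m}e^{-h/\rho}\le m!/h^m$, we conclude that

$$\Big|f(\delta)-\sum_{n<N}f_n\delta^{2n}\Big|\le C\,(2N+p+1)!\,\Big(\frac{|\delta|}h\Big)^{2N}, \tag{4.7}$$

with $C$ independent of $N$ and $\delta$.

The Nevanlinna–Sokal theorem [20] states that a function holomorphic in a disc with $0$ on its boundary, whose remainders of order $n$ are at most $C^{n+1}n!\,|\delta|^n$, is the Borel sum of its series in the direction of the disc's centre. By (4.7), $f$ is the Borel sum of $\sum f_n\delta^{2n}$ in the direction $-\pi/2$.

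Take $f=\mathcal A$, $h=\pi$ and $p=7$. This defines the $A_n$ and proves (b). The correction in (4.5) is $O(\delta^{-7}e^{-\pi/\delta})$, which is also bounded by the right side of (4.7) for every $N$. This proves (1.4).

### 4.3 The coefficients

It remains to show that the $A_n$ are given by the inner problems of [7, 18]. Take $\mu=\lambda^2\le0$ and $\zeta=i$.

On the lines used in Section 2.3, $\partial_\mu^n\sigma=O(q^{2n}\sigma)$. The kernels in (2.6) decay exponentially, so (2.6) can be differentiated any number of times in $\mu$, up to $\mu=0$. Thus $z^{L,R}$ have Taylor expansions in $\mu$ whose coefficients and remainders grow at most polynomially in $q$. By (2.6), the higher coefficients are the only solutions of polynomial growth of the successive inner equations.

Put $\Delta=z^L-z^R$, so that $\Delta(-q)=-P\Delta(q)$. Let $\mathcal U_\rho$ propagate the equation linearized about $z^L$ from $-i\rho$ to $i\rho$, passing to the left of the origin. Since $\|\mathcal U_\rho\|=O(e^{2\rho})$, the second formula in (2.8) gives

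$$\mathcal W_\rho:=\det\big(\Delta(i\rho),\ \mathcal U_\rho\Delta(-i\rho)\big)=M^2W+O(e^{-\rho/2}),$$

uniformly in $\mu$.

The Taylor remainder of order $n$ of $\mathcal W_\rho-M^2W$ is at most $C_ne^{3\rho}|\mu|^n$. The corresponding Taylor polynomial is therefore $O(e^{-\rho/2})$ on $-e^{-4\rho/n}\le\mu\le0$. Its $j$-th coefficient is then $O(e^{-\rho/2+4j\rho/n})$. Taking $n>8j$, we get

$$M^2W=\lim_{\rho\to\infty}\mathcal W_\rho\qquad\text{order by order in }\mu . \tag{4.8}$$

With (4.4), this determines every $A_n$ from the inner equations. A similar symplectic pairing defines the Stokes constant in [10].

By Section 2.1, the determinant is a constant multiple of the symplectic product. For two solutions $f_1,f_2$ of the linearization of (2.1), this product is

$$\frac{f_1f_2'''-f_1'f_2''+f_1''f_2'-f_1'''f_2+(1-\mu)(f_1f_2'-f_1'f_2)}{1+\mu}. \tag{4.9}$$

The inner series $v^{L,R}=\sum\mu^nv_n^{L,R}$ used in matching have zero energy and polynomial growth. By uniqueness, they represent the Taylor series of $z^{L,R}$. Their difference is exponentially small, so in the limit (4.8) it transforms as a tangent vector. Displacements along the orbit do not contribute to the product on an energy level. Hence (4.8) may be evaluated with $v^L-v^R$ and (4.9).

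The matching method writes $v^L-v^R$ as a constant series times the WKB solution, normalized to unit amplitude in the far field. The product of that solution with its mirror image is conserved, so it equals the product of $e^{it}$ and $e^{-it}$. The constant series is therefore $\frac i2MW^{1/2}$, and matching yields exactly the $A_n$.

To first order in $\mu$, equation (2.1) is solved by

$$v^{L,R}=\frac{(1-\mu)^2}{1+\mu}\,v_0^{L,R}\big(t\sqrt{1-\mu}\big)+\frac\mu6 .$$

This multiplies (4.9) by $(1-\mu)^{11/2}(1+\mu)^{-3}=1-\frac{17}2\mu+\cdots$. Thus

$$\mathcal A=(1+3\mu)\big(1-\tfrac{17}4\mu\big)+O(\mu^2)=1-5\delta^2+O(\delta^4),$$

in agreement with (1.3). This completes the proof of (a).

## 5 Asymmetric solutions

For real $\tau\ge-1$, the solution $z^s$ has $s\sim\sigma/2$, $w\sim3\sigma^2/4$ and $w'=O(\lambda\sigma^2)$. Hence $v'<0$ for $\tau\ge1$, while $v''=\lambda^2s-w\sim-\lambda^4/4$ for $|\tau|\le1$. Thus $z^s$ describes $u_-$, and the maximum is the zero of $v'$ next to $\tau=0$.

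### 5.1 Third derivative at the maximum

Consider zero-energy data $(w,w')$ at $\tau=0$, with $|w-\frac34\lambda^4|$ and $|w'|$ below a small fixed multiple of $\lambda^4$. By Rouché's theorem, $v'$ has exactly one zero within unit time.

At that zero $s'=-w'$, so $v'''=\lambda^2s'-w'=-(1+\lambda^2)w'$. This value is holomorphic in the data and is $O(\lambda^4)$. By reversibility it is odd in the initial $w'$. To first order, the zero is displaced by $-w'/v''$, which multiplies $w'$ by $1-w''/v''=s''/v''$. Therefore

$$v'''\big|_{v'=0}=-(1+\lambda^2)\,w'\,\Phi(w)\big(1+O(\lambda^{-8}w'^2)\big),\qquad \Phi(w)=\frac{\lambda^2s-3v^2}{\lambda^2s-w}. \tag{5.1}$$

In $\Phi$, the value of $s$ is fixed by $s'=w'=H=0$. Then $s\sim\lambda^2/2$ and $ds/dw=O(1)$. For $w\sim\frac34\lambda^4$ it follows that

$$\Phi\to1,\qquad \frac{d\log\Phi}{dw}\sim-\frac{4}{\lambda^4}. \tag{5.2}$$

The solution $z^+$ has $w'=0$ at $\tau=0$. By (2.8) and (2.11), the data of $z^s$ are

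$$w'=\tfrac12M(\psi_1-\psi_2)\,e^{-\pi/\lambda}\big(1+O(\lambda^{-2}e^{-\pi/\lambda})\big),\qquad w=w^+(0)-\pi iKe^{-\pi/\lambda}(1+o(1)).$$

For $\lambda\in\Sigma$ define

$$\mathcal B=k^7(1+\lambda^2)^2\,\frac{M}{2\pi K}\,(\psi_1-\psi_2)\,\Phi\big(w^+(0)\big).$$

Substituting the data in (5.1), using (5.2), and returning to $u$ and $x$, we find

$$\partial_x^3u_-(0)=-\frac{\pi K}{\epsilon^5}e^{-\pi/\lambda}\,\mathcal B\,\Big[1+4\pi iK\lambda^{-4}e^{-\pi/\lambda}(1+o(1))\Big]. \tag{5.3}$$

### 5.2 Third derivative to all orders

Like $\mathcal A$, the function $\mathcal B$ is bounded and holomorphic in $\Sigma$, tends to $1$, and satisfies (2.10). The left side of (5.3) is real, so

$$\operatorname{Im}\mathcal B\sim-\frac{\pi K}{4}\,\delta^{-4}e^{-\pi/2\delta}\qquad(\delta\to0^+).$$

Section 4.2 now applies with $h=\pi/2$ and $p=4$. It gives the Borel summability and, with (5.3), the estimate (1.6).

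For large $n$, the integral in (4.6) is dominated by small $\rho$. Hence

$$B_n\sim\frac K2\int_0^\infty\rho^{-2n-5}e^{-\pi/2\rho}\,d\rho=\frac K2\,(2n+3)!\,\Big(\frac2\pi\Big)^{2n+4}.$$

This proves (c).

## 6 Conclusions

We have proved the expansions of the minimal tail amplitude and of the asymmetry to every order. Truncating the amplitude series at $N\approx\pi/(2\gamma\epsilon)$ leaves a relative error

$$O\big((\gamma\epsilon)^{-17/2}e^{-\pi/\gamma\epsilon}\big),$$

in place of the power-law errors of the earlier formulas.

The exponent in this error is the natural limit of the power series. By (1.5), even the Borel sum exceeds the true amplitude by a relative amount asymptotic to

$$\frac{15\pi^3K^2}{256\,(\gamma\epsilon)^7}\,e^{-\pi/\gamma\epsilon}.$$

This term contains no new Stokes constant. It arises from the energy that the oscillation exchanges with the core, which produces the nonlinear phase $\theta$ in (3.4).

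The asymmetry series diverges at the rate (1.7). The amplitude series grows more slowly, since (4.6) gives $A_n=o\big((2n+6)!/\pi^{2n}\big)$. We have not determined the exact growth of the $A_n$, nor proved that their series diverges. The constant $C$ and the admissible range of $\gamma\epsilon$ have not been made explicit.

## Bibliography

1. C. J. Amick and J. B. McLeod. A singular perturbation problem in water waves. *Stability Appl. Anal. Contin. Media* 1, 127 (1991).
2. C. J. Amick and J. F. Toland. Solitary waves with surface tension I. *Arch. Rational Mech. Anal.* 118, 37 (1992).
3. C. M. Bender and T. T. Wu. Anharmonic oscillator II. *Phys. Rev. D* 7, 1620 (1973).
4. J. P. Boyd. Multiple precision pseudospectral computations of the radiation coefficient for weakly nonlocal solitary waves. *Computers in Physics* 9, 324 (1995).
5. C. Christopher and C. Rousseau. The moduli space of germs of generic families of analytic diffeomorphisms unfolding a parabolic fixed point. arXiv:0809.2167.
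6. T. E. Faver. Phase-shifted nanopteron solutions to a singularly perturbed Korteweg–de Vries equation. arXiv:2608.19097.
7. G. Fodor, P. Forgács and M. Mushtaq. Higher order corrections to beyond-all-order effects in a fifth order Korteweg–de Vries equation. *Phys. Rev. D* 107, 105002 (2023).
8. G. Fodor, P. Forgács and M. Mushtaq. A new derivation of the amplitude of asymptotic oscillatory tails of weakly delocalized solitons. arXiv:2404.15020.
9. V. Gelfreich and N. Brännström. Asymptotic series for the splitting of separatrices near a Hamiltonian bifurcation. arXiv:0806.2403.
10. V. Gelfreich and L. Lerman. Separatrix splitting at a Hamiltonian $0^2i\omega$ bifurcation. arXiv:1409.3042.
11. V. Gelfreich and C. Simó. High-precision computations of divergent asymptotic series and homoclinic phenomena. *Discrete Contin. Dyn. Syst. B* 10 (2008).
12. R. Grimshaw and N. Joshi. Weakly nonlocal solitary waves in a singularly perturbed Korteweg–de Vries equation. *SIAM J. Appl. Math.* 55, 124 (1995).
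13. J. M. Hammersley and G. Mazzarino. Computational aspects of some autonomous differential equations. *Proc. R. Soc. Lond. A* 424, 19 (1989).
14. T. Jézéquel, P. Bernard and É. Lombardi. Homoclinic connections with many loops near a $0^2i\omega$ resonant fixed point for Hamiltonian systems. arXiv:1401.1509.
15. M. Klimeš. Confluence of singularities of non-linear differential equations via Borel–Laplace transformations. arXiv:1307.8383.
16. É. Lombardi. *Oscillatory Integrals and Phenomena Beyond All Algebraic Orders.* Lecture Notes in Mathematics 1741, Springer (2000).
17. J. Moser. On the generalization of a theorem of A. Liapounoff. *Comm. Pure Appl. Math.* 11, 257 (1958).
18. M. Mushtaq. Radiative tail of solitary waves in an extended Korteweg-de Vries equation. MSc thesis, arXiv:2408.12356.
19. Y. Pomeau, A. Ramani and B. Grammaticos. Structural stability of the Korteweg-de Vries solitons under a singular perturbation. *Physica D* 31, 127 (1988).
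20. A. D. Sokal. An improvement of Watson's theorem on Borel summability. *J. Math. Phys.* 21, 261 (1980).
21. S. M. Sun. On the oscillatory tails with arbitrary phase shift for solutions of the perturbed Korteweg–de Vries equation. *SIAM J. Appl. Math.* 58, 1163 (1998).
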